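\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{Exact nonlinear gravitons with a prescribed Ashtekar connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the vacuum initial value constraints for the triad, given a real $SU(2)$ connection with invertible magnetic field on a closed three-manifold. If $\Lambda<0$, every such connection is the Ashtekar--Barbero connection of smooth real Lorentzian data, for any real nonzero Immirzi parameter. If $\Lambda\geq0$, the same holds for an explicit open set of connections. For the polynomial form of the constraints we obtain real solutions, everywhere of Petrov Type I, for every such connection and every $\Lambda$, including zero. The solutions are exact and global, and need no symmetry or smallness of the connection. We begin with linear waves, pass to the nonlinear equations, and end with homogeneous examples.
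\end{abstract}

\section{Introduction: Linear waves on a prescribed connection}

Penrose \cite{Pen} argued that a graviton ought to be described by a curved solution of the Einstein equations, and not by a ripple on a fixed background. Ita \cite{Ita} proposed to build such solutions from the initial value constraints, with the Ashtekar connection as an input. His construction is formal. It assumes that a matrix of differential operators is invertible, leaves open the convergence of an iteration, and imposes no reality conditions. Its starting point is the ansatz of Capovilla, Dell and Jacobson, who had pointed out that the existence of solutions for a given connection was an unaddressed problem \cite{CDJ}. Here we prove existence, globally and with real fields.

Related algebraic reductions are due to Barbero \cite{Bar2} and, with matter, to Thiemann \cite{Thi}. In metric variables there are the conformal and gluing methods \cite{BI}, the free data of Chen and Klainerman \cite{CK}, and solution operators and potentials for the linearized constraints \cite{IMOT,Del}. Closest in spirit are Touati's high-frequency data \cite{Tou}, in which waves play the part of matter, as envisaged by Burnett \cite{Bur}. None of these works proves existence with the connection held fixed, and we know of no earlier theorem that does so for general connections.

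Let $M$ be a closed, connected, oriented three-manifold and $A^a$ a smooth real $SU(2)$ connection with curvature $F^a$.\footnote{Indices $a,b,\dots$ are internal and $i,j,k$ in tensor formulas are spatial. For matrices, $\Var X=(\tr X)^2-\tr X^2$, $|X|^2=\tr X^TX$, and $\hat X$ is the tracefree part. The Sobolev norm of order $s$ on $M$ is $\|\cdot\|_s$.} The magnetic field $B^i_a$ is dual to $F^a$. The densitized triad $\widetilde\sigma^i_a$ is dual to $\Sigma^a=\frac12\epsilon_{abc}e^b\wedge e^c$, where $e^a$ is the coframe. The Gauss and diffeomorphism constraints are
\begin{equation}\label{kin}
d_A\Sigma^a=0,\qquad \epsilon_{ijk}\widetilde\sigma^j_aB^k_a=0 .
\end{equation}
We treat two Hamiltonian constraints:
\begin{equation*}
\text{(L)}\quad \Scal+\Var K=2\Lambda,\qquad\qquad
\text{(E)}\quad \epsilon_{ijk}\epsilon^{abc}\widetilde\sigma^i_a\widetilde\sigma^j_b\Bigl(\frac\Lambda3\widetilde\sigma^k_c+B^k_c\Bigr)=0 .
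\end{equation*}
In (L), $A^a=\Gamma^a+\gamma K_{ab}e^b$, where $\Gamma$ is the spin connection of $e$, $\Scal$ is its scalar curvature, and $\gamma\neq0$ is real. Then (\ref{kin}) says that $K$ is symmetric and obeys the momentum constraint, so (\ref{kin}) and (L) are the real Lorentzian vacuum constraints \cite{Bar1,Imm}. Equation (E) is the form used in \cite{Ash,CDJ,Ita}. For real fields it describes Euclidean signature.

As in \cite{CDJ,Ita} we assume $\det B\neq0$ everywhere, and we let $\varsigma$ be its sign. There is then a global coframe $b^a$ with
\[
F^a=\varsigma\Sigma_0^a,\qquad \Sigma^a_0=\tfrac12\epsilon_{abc}b^b\wedge b^c .
\]
We use it for all norms and integrals. Let $E_a$ be the dual frame and $D_a$ the gauge covariant derivative along $E_a$. Define $T$ by $d_Ab^a=T_{ab}\Sigma_0^b$; it is symmetric by the Bianchi identity. For a constant $t\neq0$ set
\begin{equation}\label{ansatz}
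\widetilde\sigma^i_a=\varsigma t\,\Psi_{ab}B^i_b .
\end{equation}
Then (\ref{kin}) says that $\Psi$ belongs to the linear space
\[
V=\{\Psi\text{ smooth and symmetric}:\ (G\Psi)_a:=D_b\Psi_{ab}=0\},
\]
which contains the identity matrix $1$. Equation (E) becomes
\begin{equation}\label{HE}
H:=\tfrac12\Var\Psi+\varsigma\Lambda t\det\Psi=0 .
\end{equation}

For (L), take $t>0$ and $\Psi$ positive definite. Then $e^a=t^{1/2}\bar e^a$ with $\bar e^a=(\det\Psi)^{1/2}\Psi^{-1}_{ab}b^b$. Let $n$ be the symmetric part of the matrix $n'$ defined by $d_A\bar e^a=n'_{ab}\Psi_{bc}\Sigma_0^c$. For $\Psi\in V$, the equation $d_\Gamma e=0$ gives $n=\gamma t^{1/2}\bigl((\tr K)1-K\bigr)$. Expanding $e^a\wedge F^a$ with $A=\Gamma+\gamma K$ gives
\begin{equation}\label{trace}
2\varsigma t^{-1}\tr\Psi^{-1}=-\Scal+\gamma^2\Var K .
\end{equation}
Hence (L) becomes
\begin{equation}\label{HL}
H:=\beta q(n)-\varsigma\tr\Psi^{-1}-\Lambda t=0,
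\end{equation}
where $\beta=1+\gamma^{-2}$ and $q(n)=\tfrac1{12}(\tr n)^2-\tfrac12|\hat n|^2$.

Consider first a small wave $\Psi=1+u$. Since $\delta\bar e=(\frac12\tr u-u)b$, we have
\begin{equation}\label{nlin}
n=T-\curl u+O(|u|+|u||Du|),\qquad (\curl u)_{ab}=\epsilon_{cd(a}E_{|c|}u_{b)d},
\end{equation}
and $\curl u$ is tracefree. At high frequency the Gauss law makes $u$ transverse. The two graviton polarizations along $b^3$ are
\[
W(\zeta)=\begin{pmatrix}\re\zeta&\im\zeta&0\\ \im\zeta&-\re\zeta&0\\0&0&0\end{pmatrix},\qquad\zeta\in\mathbb C ,
\]
and to leading order $\curl W(\zeta)=W(iE_3\zeta)$. A wave therefore lowers the average of (\ref{HL}) by $\frac\beta2|\curl u|^2$. Our result is that this can be used to make $H$ vanish exactly.

\begin{theorem}
There is a universal constant $C_0$ with the following property. Let $A$ be as above, with $\det B\neq0$, and let $v\in V$ be arbitrary.
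\begin{enumerate}
\item[(a)] Let $\gamma\neq0$ and $\Lambda$ be real, and let $t>0$ satisfy
\begin{equation}\label{cond}
\tfrac1{12}(\tr T)^2-\beta^{-1}(3\varsigma+\Lambda t)>C_0|\hat T|^2\quad\text{on }M .
\end{equation}
For all large $N$ there is a smooth $\Psi_N=1+O(N^{-1})$ such that $A$ and (\ref{ansatz}) solve (\ref{kin}) and (L). If $\Lambda<0$, then (\ref{cond}) holds for every $A$ once $t$ is large.
\item[(b)] Let $\Lambda$ be any real number. For all large $N$ and $t=-1/N$ there is a smooth real $\Psi_N$ such that $A$ and (\ref{ansatz}) solve (\ref{kin}) and (E). Its eigenvalues are $1$ and $1\pm\sqrt3$ up to $O(N^{-1/2})$. In particular $\det\widetilde\sigma>0$, and the self-dual Weyl tensor is everywhere of Type I.
\item[(c)] In both cases $N(\Psi_N-1)\to v$ as distributions. Moreover, if $\delta\Psi\in V$ solves the Hamiltonian constraint linearized at $\Psi_N$, then for small $\eta$ there are exact smooth solutions $\Psi_N+\eta\,\delta\Psi+O(|\eta|^{3/2})$ with the same connection.
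\end{enumerate}
The error terms are uniform on $M$.
\end{theorem}

\section{Passage to the nonlinear equations}

We construct an approximate solution, invert the linearized constraint around it, and iterate. The oscillating profiles follow Nash \cite{Nash} and Gromov \cite{Gro}. Their patching on balls of radius $N^{-1/2}$ is borrowed from Donaldson \cite{Don}. The inversion combines Gromov's algebraic solution of underdetermined systems \cite[\S2.3.8]{Gro} with commutators in the manner of H\"ormander \cite{Hor}.

Put $r=1$ in case (L) and $r=0$ in case (E), and write
\[
\Psi=1+N^{-r}U,\qquad \nabla_a=N^{-1}E_a .
\]
From now on $\curl$ is formed with $\nabla$, and $H$ is regarded as a function of $U$. Call a coefficient \emph{regular} if it is a smooth function of $x\in M$, of $1/N$ (up to and including $1/N=0$), and of finitely many $\nabla^\alpha U$. A regular operator is a polynomial in $\nabla$ with regular coefficients. Since $[\nabla_a,\nabla_b]$ is $N^{-1}$ times a smooth combination of the $\nabla_c$, regular operators are closed under composition and formal adjoints. At $1/N=0$ these operations reduce to the flat ones on $\mathbb R^3$, with $x$ frozen. The function $H$ is regular, and at $1/N=0$ it equals
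\begin{equation}\label{H0}
\beta q(T-\curl U)-3\varsigma-\Lambda t\quad\text{(L)},\qquad\qquad \tfrac12\Var(1+U)\quad\text{(E)}.
\end{equation}

\subsection{Approximate solutions}

In general $M$ has no phase function without critical points, so we need a family of wave profiles. Let
\[
\mathcal C=\{c\in\mathbb C^{1000}:\max_j|c_j|=1\},\qquad Z_c(z)=\exp\Bigl(i\im\sum_{j=1}^{1000}c_je^{ijz}\Bigr).
\]
For $|p|<1$ put $w_{c,p}=(Z_c-p)/|Z_c-p|$. This is a nonconstant, analytic, periodic function of $z\in\mathbb R$ with modulus one. Brackets $\langle\cdot\rangle$ denote the mean over a period.

\begin{lemma}\label{profile}
There are $\delta_1>0$ and a smooth function $p(c,\kappa)$, for $c\in\mathcal C$ and $|\kappa|\le\delta_1$, such that $|p|<1$ and $\langle w_{c,p}\rangle=\kappa$. It is invariant under $c_j\mapsto c_je^{ij\theta}$.
\end{lemma}

\begin{proof}
Minimize $\langle|Z_c-p|\rangle+\re(\bar\kappa p)$ over $|p|\le1$. On $|p|=1$ the radial derivative of the first term is $\frac12\langle|Z_c-p|\rangle$, which has a positive lower bound by compactness. So for small $\kappa$ the minimum is interior, and there $\langle w_{c,p}\rangle=\kappa$. The Hessian is positive definite in the open disc, because the values of $w_{c,p}$ are not all parallel. This gives uniqueness, smoothness and invariance.
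\end{proof}

The \emph{profiles} are the functions $w_{c,p(c,\kappa)}$. They form a compact family, invariant under translation in $z$.

Set $\nu=N^{-1/2}$. We let the fields depend on a parameter $\theta\in S^1$, which is set to zero at the end, and define $X_a$ by
\[
\nabla_a=\delta_{a3}\partial_\theta+\nu X_a .
\]
Let $\mathcal A$ consist of the $N$-dependent smooth functions on $M\times S^1$ all of whose iterated derivatives by $X_a$ and $\partial_\theta$ are bounded uniformly in $N$. It contains $C^\infty(M)$. It is closed under products, smooth functions on compact sets, $\theta$-means, and the inverse $\partial_\theta^{-1}$ on functions of zero mean. If $u\in\mathcal A$, then $\|u(\cdot,0)\|_{C^s}=O(N^s)$.

Take a maximal $\nu$-separated set $\{x_l\}$ in $M$. Choose cutoffs $0\le\chi_l\le1$, equal to one on the ball of radius $\nu$ about $x_l$, supported in the ball of radius $2\nu$, and with $s$-th derivatives $O(\nu^{-s})$. Comparison of volumes shows that for small $\nu$ each support meets fewer than $1000$ others. We can thus choose $j_l\in\{1,\dots,1000\}$, distinct for supports that meet. Let $\phi_l$ be local functions with uniformly bounded derivatives and $d\phi_l=b^3$ at $x_l$. Then
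\[
X_a(\theta+N\phi_l)=\nu^{-1}(E_a\phi_l-\delta_{a3})
\]
is bounded on the support of $\chi_l$, as are its $X$-derivatives. Therefore the functions
\[
c_j(x,\theta)=\sum_{l:\,j_l=j}\chi_l\,e^{ij(\theta+N\phi_l)}
\]
belong to $\mathcal A$, and $c(x,\theta)\in\mathcal C$. Given a smooth $\kappa(x)$ with $|\kappa|\le\delta_1$, put $w(x,\theta)=w_{c,p(c,\kappa)}(0)$. Then $w\in\mathcal A$, and $w(x,\cdot)$ is a profile with mean $\kappa(x)$.

In case (E) take $\kappa=0$ and $u_0=\sqrt3\,W(w)$. In case (L) write $\hat T=W(\varpi)+T'$, with $T'$ orthogonal to all $W(\zeta)$, and set
\[
R^2=\tfrac1{12}(\tr T)^2-\beta^{-1}(3\varsigma+\Lambda t)-\tfrac12|T'|^2 .
\]
By (\ref{cond}), $R$ is smooth and positive, and $|\hat T|/R\le(C_0-\frac12)^{-1/2}$. For large $C_0$ we may take $\kappa=\varpi/R$ and
\[
u_0=W\bigl(i\partial_\theta^{-1}(Rw-\varpi)\bigr).
\]
This gives $\hat T-\curl u_0=RW(w)+T'$ modulo $\nu\mathcal A$. In both cases $u_0$ has zero mean, and (\ref{H0}) vanishes on $u_0$ modulo $\nu\mathcal A$.

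\begin{lemma}\label{wkb}
For each $j\geq1$ there is a symmetric $u_j\in u_0+\nu\mathcal A$ of zero mean such that $U=N^{r-1}v+u_j$ satisfies $N^{-1}GU\in\nu^j\mathcal A$ and $H(U)\in\nu^j\mathcal A$.
\end{lemma}

\begin{proof}
For $u\in\mathcal A$ we have $N^{-1}(Gu)_a=\partial_\theta u_{a3}$ modulo $\nu\mathcal A$. So $u_1=u_0$ works for $j=1$.

Suppose $u_j$ is given. Its Gauss error has zero mean, since $Gv=0$ and $G$ commutes with the mean. Correct the entries $u_{a3}=u_{3a}$ by $-\partial_\theta^{-1}$ of this error. The Gauss error is then in $\nu^{j+1}\mathcal A$, and $H$ is still in $\nu^j\mathcal A$.

Next add $\nu^jW(\zeta)$, with $\zeta\in\mathcal A$ of zero mean. The Gauss error stays in $\nu^{j+1}\mathcal A$. By (\ref{H0}), the change of $H$ modulo $\nu^{j+1}\mathcal A$ is
\[
2\beta R\,\nu^j\re(\bar w\,i\partial_\theta\zeta)\quad\text{(L)},\qquad\qquad -2\sqrt3\,\nu^j\re(\bar w\zeta)\quad\text{(E)}.
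\]
It therefore suffices to solve $\re(\bar w\zeta')=h$, $\langle\zeta'\rangle=0$, for any real $h\in\mathcal A$. Take
\[
\zeta'=hw+iw\im(\bar w\zeta_0),\qquad\text{where }\langle iw\im(\bar w\zeta_0)\rangle=-\langle hw\rangle .
\]
The real-linear map acting on $\zeta_0(x)$ is the mean of the orthogonal projections onto the directions $iw$. It is positive definite, uniformly over profiles. Hence $\zeta'\in\mathcal A$.
\end{proof}

We also record a weak limit. If $u\in\mathcal A$ has zero mean, then $u=\nabla_3u'-\nu X_3u'$ with $u'=\partial_\theta^{-1}u$, and both $u'$ and $X_3u'$ lie in $\mathcal A$ and have zero mean. Repeated integration by parts against a test function gives
\begin{equation}\label{weak}
u(\cdot,0)=O(N^{-k})\quad\text{as a distribution, for every }k .
\end{equation}

\subsection{The linearized constraint on a plane wave}

Let $L$ be the derivative of $H$ with respect to $U$, and $Q=L^*$ its formal adjoint. The operator $Q$ is regular of order $r$. By (\ref{H0}), at $1/N=0$ it is
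\[
Qf=\beta\curl\bigl(f(\hat T-\curl U)\bigr)\quad\text{(L)},\qquad Qf=f\bigl((\tr\Psi)1-\Psi\bigr)\quad\text{(E)}.
\]
Near each point our wave therefore leads, up to a constant factor, to the following model on $\mathbb R^3$:
\begin{equation}\label{model}
Qf=\curl\bigl(f(W(w)+S)\bigr)\quad\text{(L)},\qquad Qf=f\bigl(2\cdot1-\sqrt3\,W(w)\bigr)\quad\text{(E)}.
\end{equation}
Here $w$ is a profile in the variable $z=y_3$, and $S=T'/R$ is a constant matrix.

Let $(\inc h)_{ab}=\epsilon_{acd}\epsilon_{bef}\partial_c\partial_eh_{df}$, which annihilates symmetrized gradients. Let $P_1,\dots,P_6$ be the components of $\inc\circ\,Q$. These are scalar operators, and we give them weight $r+2$. A \emph{word} is an operator obtained from the $P_i$ by finitely many of the steps
\[
Y\mapsto\partial_aY\quad(\text{weight}+1),\qquad Y\mapsto[P_i,Y]\quad(\text{weight}+r+1).
\]
The order of a word is at most its weight. By its symbol we mean the part of degree equal to the weight.

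\begin{lemma}\label{span}
There are $m$ and $\delta_2>0$ such that, for every profile and all $|S|\le\delta_2$, the words of weight at most $m$ span all differential operators of order at most $m$ at the origin.
\end{lemma}

\begin{proof}
Fix a profile and take $S=0$.

\emph{Step 1: the symbols of the words have no common zero $k\in\mathbb C^3\setminus0$ at the origin.} In case (E), a zero of the symbols of the $P_i$ would make the invertible form $2\cdot1-\sqrt3W$ vanish on the plane $k^\perp$. This is impossible in $\mathbb C^3$.

In case (L), rotate about the $z$ axis so that $w=1$. The symbol of $\curl W$ has zero diagonal and entries $h_{12}=k_3$, $h_{23}=-k_1/2$, $h_{31}=-k_2/2$. The symbol $\mathsf p$ of $\inc\curl W$ is then
\begin{equation}\label{symbol}
\begin{gathered}
\mathsf p_{11}=\mathsf p_{22}=-\tfrac12\mathsf p_{33}=k_1k_2k_3,\qquad \mathsf p_{12}=-\tfrac12\pi(k),\\
\mathsf p_{23}=\tfrac12k_1(2k_3^2+k_1^2-k_2^2),\qquad \mathsf p_{31}=\tfrac12k_2(2k_3^2-k_1^2+k_2^2),
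\end{gathered}
\end{equation}
where $\pi(k)=k_3(2k_3^2+k_1^2+k_2^2)$. Its nonzero zeros are of two kinds:
\[
k_3=0,\quad k_1^2=k_2^2;\qquad\text{or}\qquad k_1k_2=0,\quad k_1^2+k_2^2=-2k_3^2 .
\]
The first kind includes real covectors, so ellipticity fails, and this is why commutators are needed. At both kinds $\partial\pi/\partial k_3\neq0$ and $(k_1+ik_2)^4=(k_1-ik_2)^4\neq0$. Undoing the rotation, every nonzero zero of $\mathsf p(z,\cdot)$ satisfies
\begin{equation}\label{rot}
\pi(k)=0,\qquad \partial\pi/\partial k_3\neq0,\qquad (k_1+ik_2)^4=w(z)^4(k_1-ik_2)^4\neq0 .
\end{equation}

Suppose the symbols of all words vanish at $(0,k)$ with $k\neq0$. The transverse tracefree part of $\mathsf p$ is $-\frac12\pi W(iw)$. So some constant combination of the $P_i$ has symbol $a(z)\pi(k)$ with $a(0)\neq0$. Along the line $z\mapsto(z,k)$, on which $\pi=0$, the Poisson bracket with this symbol acts as $a\,(\partial\pi/\partial k_3)\,\partial_z$. All iterated brackets with $\mathsf p$ vanish at $z=0$, so $\mathsf p(z,k)$ vanishes to infinite order there. By analyticity it vanishes for all $z$. Then (\ref{rot}) makes $w^4$ constant, a contradiction.

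By the Nullstellensatz there is now an $m_1$ such that, for each $j\geq m_1$, the symbols of the words of weight $j$ span all forms of degree $j$.

\emph{Step 2: the system $P_if=0$ has no nonzero formal power series solution.} Every word annihilates such a solution, so by Step 1 the complex solution space has finite dimension. It is preserved by $\partial_1$ and $\partial_2$. If it is nonzero, it contains a common eigenvector $f=e^{k_1y_1+k_2y_2}g(z)$.

In case (L), the transverse tracefree part of the equations gives, by (\ref{symbol}),
\[
\partial_z(2\partial_z^2+k_1^2+k_2^2)(gw^{\pm1})=0 .
\]
In case (E), $h=Qf$ has $h_{13}=h_{23}=0$, so $\partial_z^2h_{ab}+\partial_a\partial_bh_{33}=0$ for $a,b\in\{1,2\}$. The trace gives $2g''+(k_1^2+k_2^2)g=0$. The tracefree part says that $(gw^{\pm1})''$ are constant multiples of $g$.

In both cases $g_\pm=gw^{\pm1}$ solve ordinary differential equations with constant coefficients. They are therefore nonzero entire functions of exponential type. With $Z=Z_c$ we have $g_+/g_-=w^2=Z(Z-p)/(1-\bar pZ)$, and hence
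\[
(g_-Z)^2+(\bar pg_+-pg_-)(g_-Z)-g_+g_-=0 .
\]
Thus $g_-Z$ has exponential type, and the entire function $Z$ has order at most one. It has no zeros, so $\log Z$ is affine by Hadamard's theorem. But $\log Z$ is a nonconstant trigonometric polynomial, a contradiction.

\emph{Step 3.} Formal power series are the dual space of the span of the functionals $f\mapsto\partial^\alpha f(0)$. By Step 2, each of these functionals is a finite combination of the functionals $f\mapsto(\partial^{\alpha'}P_if)(0)$. Choose $m\geq m_1$ large enough to include the words needed for $|\alpha|<m_1$. Step 1 then supplies the orders $m_1,\dots,m$ in turn.

Spanning at level $m$ is an open condition on the profile and on $S$. It implies spanning at level $m+1$, by applying $\partial_a$ to the words of weight $m$. Compactness of the family of profiles gives uniform $m$ and $\delta_2$.
\end{proof}

We now fix $C_0$ so that $|\varpi|/R\le\delta_1$ and $|T'|/R\le\delta_2$. It does not depend on $M$, $A$, $\gamma$, $\Lambda$ or $t$.

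\subsection{A right inverse on the manifold}

Put $U_*=N^{r-1}v+u_0(\cdot,0)$. Let $\mathcal U$ be the set of smooth symmetric $U$ with $|\nabla^\alpha(U-U_*)|\le\delta$ for $|\alpha|\le m_0$. Here $m_0$ is large and $\delta$ is small, both independent of $N$.

\begin{lemma}\label{inverse}
For large $N$ and $U\in\mathcal U$ there is a linear map $\mathcal R:C^\infty(M)\to V$ with $L\mathcal R=1$ and
\begin{equation}\label{tame}
\|\mathcal Rh\|_s\le C_s\bigl(\|h\|_{s+\ell}+(1+\|U\|_\ell)(1+\|U\|_{s+\ell})\|h\|_\ell\bigr)
\end{equation}
for all integers $s\geq0$. The numbers $\ell$ and $C_s$ do not depend on $N$ or $U$.
\end{lemma}

\begin{proof}
Let $(\mathcal S\lambda)_{ab}=D_{(a}\lambda_{b)}$. The Bianchi identity gives $G=-\mathcal S^*$. Write $J$ for the collection $(\lambda_a,E_b\lambda_a)$. The usual identity for symmetrized gradients reads
\[
E_aE_b\lambda_c=E_a(\mathcal S\lambda)_{bc}+E_b(\mathcal S\lambda)_{ac}-E_c(\mathcal S\lambda)_{ab}+(\text{terms linear in }J).
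\]
If $\inc$ is formed with the $E_a$, the third derivatives in $\inc\mathcal S\lambda$ cancel, and this identity removes the second derivatives. Hence there are fixed smooth matrices $\mathsf c_1,\mathsf c_2,\mathsf c_3$, and a regular second order operator $\mathcal I$ equal to $\inc$ at $1/N=0$, such that
\begin{equation}\label{killing}
\nabla J=N^{-1}\mathsf c_1J+\mathsf c_2\nabla\mathcal S\lambda,\qquad \mathcal I\mathcal S\lambda=N^{-2}\mathsf c_3J .
\end{equation}

For arbitrary $f$ and $\lambda$ put $\Omega=Qf+\mathcal S\lambda$. Call a regular scalar operator $Y$ a \emph{relation} if, identically in $f$ and $\lambda$,
\[
Yf=\mathcal D\Omega+N^{-2}\xi J
\]
for some regular operator $\mathcal D$ and regular row vector $\xi$. By (\ref{killing}), the components $P_i$ of $\mathcal IQ$ are relations. Substituting $\mathcal S\lambda=\Omega-Qf$ in (\ref{killing}) also shows that
\[
\nabla^\alpha(\xi J)=\xi'J+\mathcal D'\Omega+Y'f,
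\]
with everything regular and $Y'$ of order at most $|\alpha|+r$.

Now let $Y$ be a relation of order at most $j$, where $j\geq r+2$. By the last formula, $\nabla_aY$ differs from a relation by $N^{-2}$ times a regular operator of order at most $r+1$. Likewise $[P_i,Y]$ differs from a relation by $N^{-2}$ times one of order at most $j+r$. So each word gives a relation whose order is at most its weight, and which reduces to that word at $1/N=0$.

Collect the relations of weight at most $m$ into a matrix $\mathbf Y$ acting on $(\nabla^\alpha f)_{|\alpha|\le m}$. The $\nabla$-derivatives of $U_*$ are within $O(\nu)$ of a compact set of values that give the models (\ref{model}). On that set, at $1/N=0$, $\mathbf Y$ is injective by Lemma \ref{span}. Therefore it is uniformly injective on $\mathcal U$ for large $N$. Multiplying by $(\mathbf Y^T\mathbf Y)^{-1}\mathbf Y^T$ shows that every $\nabla^\alpha$ with $|\alpha|\le m$ is a relation. In particular
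\[
f=\mathcal D_0\Omega+N^{-2}\xi_0J,\qquad Qf=\mathcal D_1\Omega+N^{-2}\xi_1J .
\]
We take $m_0$ to cover all derivatives of $U$ in these operators and their adjoints. Setting $\lambda=0$ and taking adjoints, and then setting $f=0$, we obtain
\begin{equation}\label{ident}
L\mathcal D_0^*=1,\qquad L(1-\mathcal D_1^*)=0,\qquad (1-\mathcal D_1)\mathcal S\lambda=\mathcal S\lambda+\rho J,
\end{equation}
where $\rho=N^{-2}\xi_1$ is uniformly $O(N^{-2})$.

Given $h$, put $g=\mathcal D_0^*h$ and look for
\[
\mathcal Rh=g+(1-\mathcal D_1^*)\mathcal S\mu .
\]
By (\ref{ident}), $L\mathcal Rh=h$ for every $\mu$. The Gauss law for $\mathcal Rh$ is the statement, in the $L^2$ product, that
\begin{equation}\label{LM}
(\mathcal S\lambda+\rho J,\mathcal S\mu)=-(\mathcal S\lambda,g)\qquad\text{for all }\lambda .
\end{equation}
If $\mathcal S\lambda=0$, then $\rho J=0$ by (\ref{ident}), so both sides vanish. On the orthogonal complement of $\ker\mathcal S$, Korn's inequality $\|\lambda\|_1\le C\|\mathcal S\lambda\|_0$ makes the left side coercive for large $N$. The Lax--Milgram lemma gives a solution, linear in $g$, with $\|\mu\|_1\le C\|g\|_0$. It is smooth by elliptic regularity.

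For the higher norms, apply $E^\alpha$ with $|\alpha|=s$ to the differential form of (\ref{LM}) and pair with $E^\alpha\mu$. Korn's inequality absorbs the top order term containing the undifferentiated $\rho$, for $N$ beyond a threshold independent of $s$. This leaves
\[
\|\mu\|_{s+1}\le C_s\Bigl(\|g\|_s+\|\mu\|_s+\sum_{j=1}^s\|\rho\|_{C^j}\|\mu\|_{s+1-j}\Bigr).
\]
Interpolation and Young's inequality give
\[
\|\mu\|_{s+1}\le C_s\bigl(\|g\|_s+(1+\|\rho\|_{C^s})\|g\|_0\bigr).
\]
On $\mathcal U$ each of our regular coefficients is bounded. By the standard composition estimate, its $C^s$ norm is at most $C_s(1+\|U\|_{s+m_0+2})$. The product estimate now yields (\ref{tame}).
\end{proof}

\subsection{Convergence of the iteration}

Let $\Pi$ be the $L^2$ projection onto $V$. Since $\mathcal S^*\mathcal S$ is elliptic, $\Pi$ is bounded in every Sobolev norm and $\|u-\Pi u\|_s\le C_s\|Gu\|_s$. Composing $\Pi$ with a spectral cutoff at frequency $\tau$ gives operators $\Pi_\tau:V\to V$ with
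\[
\|\Pi_\tau u\|_{s+j}\le C\tau^j\|u\|_s,\qquad \|u-\Pi_\tau u\|_s\le C\tau^{-j}\|u\|_{s+j}.
\]
Take $\ell\geq m_0+3$ and put $d=2\ell$, $s_1=9d+20$. The next lemma is the usual Nash--Moser scheme \cite{Mos,SR}. We include the proof because the dependence on the constants matters.

\begin{lemma}\label{NM}
Let $U^\circ\in V$. Suppose that on the ball $\|U-U^\circ\|_d\le1/\tau$ in $V$ we have $L\mathcal R=1$ and
\begin{gather*}
\|\mathcal Rh\|_0\le\tau\|h\|_\ell,\qquad \|\mathcal RH(U)\|_s\le C_s\tau(1+\|U\|_{s+d})\ \text{ for all }s,\\
\|Lu\|_\ell\le\tau\|u\|_d,\qquad \|H(U+u)-H(U)-Lu\|_\ell\le\tau\|u\|_d^2 .
\end{gather*}
Suppose also that $1+\|U^\circ\|_{s_1+d}\le\tau$ and $\|H(U^\circ)\|_\ell\le\tau^{-4d-8}$. If $\tau$ exceeds a constant depending only on $C_{s_1}$, $d$, $M$ and $A$, then $H$ has a smooth zero $U\in V$ with $\|U-U^\circ\|_d\le\tau^{-3d-6}$.
\end{lemma}

\begin{proof}
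Put $\tau_n=\tau^{(3/2)^n}$ and $U_0=U^\circ$, and define
\[
\psi_n=\mathcal R_{U_n}H(U_n),\qquad U_{n+1}=U_n-\Pi_{\tau_n}\psi_n .
\]
We prove $\|H(U_n)\|_\ell\le\tau_n^{-4d-8}$ by induction. This bound gives $\|\Pi_{\tau_n}\psi_n\|_d\le C\tau_n^{-3d-7}$. The sum of these terms is at most $\tau^{-3d-6}$, so the iterates stay in the ball.

The numbers $M_n(s)=1+\|U_n\|_{s+d}$ satisfy $M_{n+1}\le(1+C_s\tau_n^{d+1})M_n$. Since $\prod_{j<n}\tau_j\le\tau_n^2$, we get $M_n(s_1)\le\tau_n^{2d+5}$. For every $s$ we also get $M_n(s)\le C'_s\tau_n^{2d+4}$, with $C_s'$ independent of $n$. Therefore
\begin{align*}
\|H(U_{n+1})\|_\ell&\le\tau\|\Pi_{\tau_n}\psi_n\|_d^2+\tau\|\psi_n-\Pi_{\tau_n}\psi_n\|_d\\
&\le C\tau_n^{-6d-13}+C\tau_n^{3d+7-s_1}\le\tau_{n+1}^{-4d-8},
\end{align*}
which closes the induction.

The increments are $O(\tau_n^{-4d-7})$ in $\|\cdot\|_0$ and $O(\tau_n^{2d+5})$ in $\|\cdot\|_{2s}$. By interpolation they are $O(\tau_n^{-d-1})$ in $\|\cdot\|_s$, for every $s$. So $U_n$ converges smoothly to a zero of $H$.
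\end{proof}

\begin{proof}[Proof of the Theorem]
Fix $j$ large, take $u_j$ from Lemma \ref{wkb}, and set
\[
\widetilde U=N^{r-1}v+u_j(\cdot,0),\qquad U^\circ=\Pi\widetilde U .
\]
Then $\|U^\circ\|_s=O(N^s)$ and $\|U^\circ-\widetilde U\|_d=O(N^{d+1-j/2})$. For large $N$, the ball $\|U-U^\circ\|_d\le1/N$ lies in $\mathcal U$.

On this ball $\|U\|_d=O(N^d)$. Because $H$ is regular, $\|H(U)\|_s\le C_s(1+\|U\|_{s+\ell})$, and its first two derivatives are $O(N^d)$ as maps from $\|\cdot\|_d$ to $\|\cdot\|_\ell$. With (\ref{tame}), this verifies every hypothesis of Lemma \ref{NM} except the last, for $\tau=N^{s_1+d+1}$ and large $N$. The exponent of $\tau$ does not depend on $j$, whereas
\[
\|H(U^\circ)\|_\ell=O(N^{2d+1-j/2}).
\]
So the last hypothesis holds if $j$ was chosen large enough. We obtain an exact solution $U=\widetilde U+O(N^{-2})$, and we put $\Psi_N=1+N^{-r}U$.

In case (L) this gives $\Psi_N=1+O(N^{-1})$. In case (E) it gives $\Psi_N=1+\sqrt3\,W(w)+O(\nu)$, so $\det(t\Psi_N)>0$. The self-dual Weyl tensor is the tracefree part of $\varsigma(t\Psi_N)^{-1}$ \cite{CDJ}, and its eigenvalues are distinct. This proves (a) and (b). The weak limit in (c) follows from (\ref{weak}).

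Finally fix $N$, and let $\delta U\in V$ satisfy $L\,\delta U=0$ at the exact solution $U$. Then $\|H(U+\eta\,\delta U)\|_\ell\le C\eta^2$. For small $\eta$, apply Lemma \ref{NM} at $U+\eta\,\delta U$ with $\tau^{-4d-8}=C\eta^2$. The correction is at most $\tau^{-3d-6}=O(|\eta|^{3/2})$.
\end{proof}

\section{Example: homogeneous connections}

On the torus $\mathbb R^3/(2\pi\mathbb Z)^3$ take $A^a=dy^a$. Then $b^a=dy^a$, $\varsigma=1$ and $T=2\cdot1$, so (\ref{cond}) reads $\gamma^2\Lambda t<3$. Here $z=y_3$ is a global phase, and a single circularly polarized wave is exact. Any symmetric $\Psi(z)$ with constant $\Psi_{a3}$ lies in $V$. Take
\[
\Psi=\exp\bigl(\eta W(e^{2i\omega z})\bigr),\qquad 0\neq2\omega\in\mathbb Z .
\]
Rotate the internal frame by the angle $\omega z$. With $\vartheta^1+i\vartheta^2=e^{-i\omega z}(dy^1+i\,dy^2)$, we have
\[
A=(\vartheta^1,\vartheta^2,(1+\omega)dz),\qquad \bar e=(e^{-\eta}\vartheta^1,e^{\eta}\vartheta^2,dz).
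\]
The matrix $n$ is diagonal, with entries $1+\omega+e^{\mp\eta}-\omega e^{\mp2\eta}$ and $2\cosh\eta$. Hence $q(n)=1+2\cosh\eta-\omega^2\sinh^22\eta$, and (\ref{HL}) becomes
\[
1+2\cosh\eta-(1+\gamma^2)\,\omega^2\sinh^22\eta=\gamma^2\Lambda t .
\]
Whenever $\gamma^2\Lambda t<3$, this has a root $\eta=O(1/|\omega|)$ for large $|\omega|$. Similarly, $\Psi=1+\sqrt3\,W(e^{2i\omega z})$ solves (\ref{HE}) with $\Lambda=0$. These are data of the familiar Bianchi type VII$_0$, and they show the mechanism of the Theorem in closed form.

Condition (\ref{cond}) can be met for every $\Lambda$ on every $M$. Take any coframe $e$ with spin connection $\Gamma$, and let $A=\Gamma+\mu e$ with $\mu$ a large constant. Then $F=\mu^2\Sigma+O(1)$, so $\varsigma=1$ and $T=2\cdot1+O(\mu^{-2})$. As $\mu\to\infty$ and $t\to0$, the left side of (\ref{cond}) tends to $3/(1+\gamma^2)$ and the right side to zero. The condition is open in the $C^2$ topology on $A$.

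For $\Lambda\geq0$ some condition on $A$ is necessary in part (a). Let $M$ be a torus bundle with the Sol metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$, and let $A$ be its spin connection. The sectional curvatures of the coordinate planes are $-1,-1,1$. Thus $F=\operatorname{diag}(1,1,-1)\Sigma$ and $\varsigma=-1$. By (\ref{trace}) and (L), any solution with this connection and with $t\Psi$ positive definite would satisfy
\[
(1+\gamma^2)\Scal=2\gamma^2\Lambda+2t^{-1}\tr\Psi^{-1}>0 .
\]
A closed orientable three-manifold whose fundamental group contains $\mathbb Z^2$ has no metric of positive scalar curvature \cite{SY}. So no such solution exists.

\section{Discussion}

The connection can be used as free data for exact solutions of the constraints, as proposed in \cite{Ita}. For $\Lambda<0$, the real Lorentzian constraints exclude no connection with $\det B\neq0$. The Sol example shows that, for triads nearly proportional to $B$, this statement fails for every $\Lambda\geq0$. For real connections with $\det B\neq0$ on closed manifolds, part (b) settles the existence question of \cite{CDJ}. This includes $\Lambda=0$, where there is no Type O solution to expand about.

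Part (c) gives a precise meaning to the two free functions of \cite{CDJ,Ita}. At a generic covector, the three Gauss equations and the Hamiltonian constraint leave two of the six components of $\delta\Psi$. All linearized solutions at fixed $A$ are obtained by applying $1-\mathcal RL$ to $V$, and each is tangent to a family of exact ones.

Our iteration differs from the series in \cite{Ita}, and we make no claim about the convergence of that series. We have not treated complex connections or connections whose magnetic field degenerates. For $\Lambda\geq0$, it remains open exactly which connections occur in Lorentzian data, in particular when $\Psi$ may be indefinite.

\end{document}
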